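\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[numbers,sort]{natbib}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Fair Stop Placement in Euclidean Space: Below the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study proportional fairness (PF) when $k$ centers may be placed anywhere in $\R^m$ to serve $n$ agents.
Micha and Shah (2020) showed that Greedy Capture guarantees $2$-PF and that no algorithm can guarantee a factor below $2/\sqrt3\approx1.155$.
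We show that neither bound is tight in any fixed dimension $m\ge2$.
Our main result is a new rule, Pack-and-Shift, which guarantees a factor of
$2-\Omega\bigl(1/(1+\min\{m,\log k,\log\lceil n/k\rceil\})\bigr)$
without using extra centers or enlarging the deviating groups.
We complement it with a lower bound of $(3+\sqrt5)/4\approx1.309$ in the plane.
For transit stop placement, the rule improves the core guarantee obtained from Greedy Capture.
Finally, we show that approximating justified representation under arbitrary transit costs is equivalent to approximating PF in general metric spaces, which raises the lower bound for the former from $1.366$ to $2.1508$.
\end{abstract}

\section{Introduction}

A town can afford $k$ shuttle stops and may put them anywhere on its map. Each of its $n$ residents wants a stop close to home. Any $n/k$ residents account for the price of one stop, so they have a legitimate complaint if they can name a site that is much closer to each of them than her nearest stop. A placement satisfies \emph{$\rho$-proportional fairness} ($\rho$-PF) if no such group can shorten all of its members' walks by a factor greater than $\rho$~\citep{CFLM19}. \citet{AGGV26} showed that this guarantee also yields an approximation of the core when residents care about both ends of a trip.

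The standard algorithm, Greedy Capture, repeatedly opens the center of a smallest ball containing $\lceil n/k\rceil$ residents who are not yet served. It satisfies $(1+\sqrt2)$-PF in general~\citep{CFLM19} and $2$-PF when centers may be placed anywhere in Euclidean space~\citep{MS20}. Recently, \citet{CDO26b} proved that the factor $2$ can be achieved in \emph{every} metric space, as long as each resident's location is an admissible site, and that $2$ is optimal in that generality. Thus the best Euclidean guarantee for general $k$ is no better than one that uses the triangle inequality alone.
\begin{quote}
\textit{Does Euclidean geometry permit a factor below $2$ for an arbitrary number of stops?}
\end{quote}

A small example shows both where the factor $2$ comes from and how it might be avoided. Three residents live at positions $0$, $2$ and $4$ on a street, and any two are entitled to a stop. Greedy Capture may open a stop at $1$. The residents at $2$ and $4$ would then both halve their walks with a stop at $2.5$. Moving the stop slightly to the right weakens their complaint. If a fourth resident lives at $-2$, there is a symmetric complaint from the left, and moving the stop no longer helps. But now the two complaining groups are disjoint, so the town can pay for two stops instead.

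Turning this into a general argument raises three difficulties. A complaining group may share residents with many of the groups that pay for existing stops. The groups may have very different radii. And moving a stop to answer one complaint may create another. We overcome all three by selecting the paying groups globally instead of greedily.

The known lower bound comes from three residents on an equilateral triangle who share one stop~\citep{MS20}. For a single stop in the plane, with strict majorities as the deviating groups, this example is the worst possible~\citep{ABGH21}.
\begin{quote}
\textit{Is placing several stops fairly harder than placing one?}
\end{quote}

\subsection{Our Contributions}

We answer both questions affirmatively, the first one in every fixed dimension. Table~\ref{tab:results} gives a summary.

We begin by showing that no factor below $(3+\sqrt5)/4\approx1.309$ can be guaranteed in the plane (Proposition~\ref{prop:lower}).

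Our main contribution is the \textbf{\textit{Pack-and-Shift}} rule. It selects a maximum-weight family of disjoint, well-separated groups, where the weight of a group is a large negative power of its radius. It then moves each selected group's center a short distance. The key structural fact is that a group with a nearly tight complaint is tied to exactly one selected group of about its own radius, and that all complaints tied to the same selected group come from roughly the same direction. We prove that Pack-and-Shift satisfies $\rho$-PF in $\R^m$ for
\[
\rho=2-\frac{1}{408\ln(50M)},\qquad M=\min\{2\cdot5^m,\ k,\ \lceil n/k\rceil+1\}
\]
(Theorem~\ref{thm:main} and Corollary~\ref{cor:pf}). In every fixed dimension, the optimal factor is therefore bounded away from $2$, uniformly over all $n$ and $k$. The rule also handles the stricter Droop quota.

We then return to transit stop placement (TrSP). Pack-and-Shift gives a $(2,\rho)$-core solution with $\rho<2$ in Euclidean space (Corollary~\ref{cor:core}). For general metric spaces and arbitrary transit costs, we show that the optimal factor for justified representation (JR) equals the optimal factor for PF (Proposition~\ref{prop:equiv}).

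\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{\textbf{Lower bound}} & \multicolumn{2}{c}{\textbf{Upper bound}}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
& Previous & This paper & Previous & This paper\\
\midrule
PF in $\R^2$ & $1.155$~\citep{MS20} & $1.309$ & $2$~\citep{MS20} & $1.9997$\\
PF in $\R^m$, $m\geq 2$ & $1.155$~\citep{MS20} & $1.309$ & $2$~\citep{MS20} & $2-\Omega(1/m)$\\
JR, arbitrary transit costs & $1.366$~\citep{AGGV26} & $2.1508$ & $2.414$~\citep{AGGV26} & --\\
\bottomrule
\end{tabular}
\caption{Bounds on the best factor that can be guaranteed for all $n$ and $k$.}
\label{tab:results}
\end{table}

\subsection{Scope and Assumptions}

Our upper bound requires that centers may be placed anywhere. It settles whether $2$ is optimal in fixed dimension, but the numerical gain is small and we have not optimized it. The gain vanishes if $m$, $k$ and $n/k$ all tend to infinity. It is also an existence result, and we do not claim a polynomial running time. We do not resolve the larger question of whether $1+\sqrt2$ is optimal for arbitrary candidate sets in general metric spaces.

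\subsection{Related Work}

\citet{CFLM19} introduced PF and Greedy Capture. For arbitrary candidate sets, their lower bound of $2$ was recently raised to $2.1508$~\citep{CDO26a}. The closest work to ours is that of \citet{MS20}, whose Euclidean bounds are the best we know of for general $k$. Fair transit stop placement was introduced on the line by \citet{BEL25} and extended to general metric spaces by \citet{AGGV26}.

For one center and strict majorities, PF coincides with the $\beta$-plurality problem of \citet{ABGH21}, with $\beta=1/\rho$. \citet{FF21} obtained $\beta\ge0.557$ in every dimension by moving the center of the smallest majority ball towards a deviating majority. Our shift step borrows this idea. Their analysis relies on the fact that any two majorities intersect, which fails for the deviating groups once there are several centers. Our packing step recovers a local substitute for it. The two-for-one exchange used there is standard in local search for set packing~\citep{HS89}. The description of deviating groups by Apollonius balls appears in~\citep{MS20,FF21}, and the use of distant copies of an instance appears in~\citep{CFLM19,CDO26a}.

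\section{Preliminaries}

\subsection{Fair Clustering Model}

A clustering instance consists of agents $N=[n]$ and candidate centers $\calC$ in a pseudometric space with distance $d$, together with a positive integer $k$. For finite $X\subseteq\calC$, let $d(i,X)=\min_{x\in X}d(i,x)$, with $d(i,\emptyset)=\infty$. Given an integer threshold $t$, a \emph{group} is a set of exactly $t$ agents.

\begin{definition}[$\rho$-Proportional Fairness]
A group $S$ \emph{$\rho$-blocks} $X$ via $q\in\calC$ if $\rho\cdot d(i,q)<d(i,X)$ for every $i\in S$. A set $X\subseteq\calC$ with $|X|\le k$ satisfies \emph{$\rho$-PF} if no group of size $t=\lceil n/k\rceil$ $\rho$-blocks it.
\end{definition}

The \emph{Droop} version uses $t=\lfloor n/(k+1)\rfloor+1$. In both versions, $t\le n$ and $\lfloor n/t\rfloor\le k$.

In a \emph{Euclidean instance}, agent $i$ is located at $z_i\in\R^m$, distances are given by the Euclidean norm, and $\calC=\R^m$. We write $c_S$ and $r_S$ for the center and radius of the smallest closed ball containing the agents of $S$. For every $o\in\R^m$,
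\begin{equation}\label{eq:ball}
r_S^2+\norm{c_S-o}^2\le\max_{i\in S}\norm{z_i-o}^2.
\end{equation}
Indeed, $c_S$ is a convex combination of the points $z_i$, $i\in S$, at distance exactly $r_S$ from it, since otherwise a small move would shrink the ball. Averaging $\norm{z_i-o}^2$ with the same coefficients gives the left-hand side.

\subsection{Transit Stop Placement Model}

We use the model of \citet{AGGV26}. Agent $i$ travels between $a_i$ and $b_i$. Walking and transit costs are given by pseudometrics $d$ and $d'$. A solution is a set $Y$ of at most $k$ candidate stops, and the cost of agent $i$ is
\[
c_i(Y)=\min\Bigl\{d(a_i,b_i),\ \min_{y,y'\in Y}\bigl[d(a_i,y)+d'(y,y')+d(y',b_i)\bigr]\Bigr\}.
\]
Transit costs are \emph{null} if $d'\equiv0$.

\begin{definition}[Core and JR]
A solution $Y$ is in the \emph{$(\alpha,\beta)$-core} if there is no nonempty set $T$ of candidate stops such that $\beta\cdot c_i(T)<c_i(Y)$ for at least $\alpha|T|n/k$ agents $i$. It satisfies \emph{$\beta$-JR} if this holds with $\alpha=1$ for the sets $T$ of size two.
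\end{definition}

\section{A Fairness Lower Bound}

We first show that two centers shared among five agents do worse than one center shared among three.

\begin{proposition}\label{prop:lower}
There is a Euclidean instance in the plane, with $n=10$ and $k=5$, that has no $\rho$-PF solution for any $1\le\rho<(3+\sqrt5)/4$. The same holds in $\R^m$ for every $m\ge2$.
\end{proposition}

\begin{proof}
Place the agents at the vertices of two regular pentagons with side length $1$, at distance $100$ from each other. The diagonals have length $\varphi=(1+\sqrt5)/2$, and $t=2$. Suppose that $X$ satisfies $\rho$-PF with $1\le\rho<2$, and write $f_i=d(i,X)$.

We claim that $f_i+f_j\le\rho$ whenever $i$ and $j$ are adjacent. If $f_i$ or $f_j$ is zero, the sum is at most $1$. Otherwise, let $q$ divide the side $z_iz_j$ in the ratio $f_i:f_j$. Both agents improve by the factor $f_i+f_j$ at $q$, and the claim follows. Any four vertices of a pentagon split into two adjacent pairs, so their values $f_i$ sum to at most $2\rho$.

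The claim also shows that every agent has a center within distance $2$. Hence no center serves both pentagons, and one pentagon is served by at most two centers. Color its vertices by their nearest center, breaking ties arbitrarily. Some color class has at least three vertices and therefore contains the ends of a diagonal. Two of the other three vertices also share a color. Vertices $i,j$ of the same color satisfy $f_i+f_j\ge\norm{z_i-z_j}$, so these four vertices have total value at least $\varphi+1$. Thus $\rho\ge(\varphi+1)/2=(3+\sqrt5)/4$. The argument does not depend on the ambient dimension.
\end{proof}

\section{The Pack-and-Shift Rule}

We now prove the main result, for an arbitrary threshold $t$.

\begin{theorem}\label{thm:main}
Consider $n$ agents in $\R^m$ and an integer $1\le t\le n$. Let $M$ be any number with $M\ge\min\{2\cdot5^m,\lfloor n/t\rfloor,t+1\}$, and let
\[
\rho=2-\frac1{408\ln(50M)}.
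\]
There is a set $X\subseteq\R^m$ with $|X|\le\lfloor n/t\rfloor$ that is not $\rho$-blocked by any group of $t$ agents.
\end{theorem}

If at least $t$ agents share a location, we open a center there and delete those agents. No group containing one of them can block, and each such center accounts for at least $t$ deleted agents. If fewer than $t$ agents remain, we are done. Otherwise it suffices to treat the remaining agents, for whom $M$ still satisfies the hypothesis. We therefore assume that $r_S>0$ for every group $S$.

\subsection{Description of the Rule}

We fix the parameters
\begin{equation}\label{eq:parameters}
p=51\ln(50M),\qquad \delta=\frac1{2p},\qquad \eps=\frac1{8p}=\frac\delta4,
\end{equation}
so that $\rho=2-\eps$. Since $M\ge1$ and $\ln1.02>1/51$, we have $p>199$ and
\begin{equation}\label{eq:numbers}
\delta<0.0026,\qquad \eps<0.0007,\qquad \frac{1+\delta}{1-\eps}<1.004,\qquad M\cdot1.02^{-p}\le\frac1{50}.
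\end{equation}

The \emph{weight} of a group is $w(S)=r_S^{-p}$. Two groups $S$ and $T$ \emph{conflict} if they share an agent or if
\[
\norm{c_S-c_T}<1.5\min\{r_S,r_T\}.
\]
In particular, every group conflicts with itself. A \emph{packing} is a family of groups in which no two distinct groups conflict. Let $\calP$ be a packing of maximum total weight. We call its groups \emph{members}.

The direction in which a member's center moves is determined by the following notion. It depends only on $\calP$, so all centers can be moved independently.

\begin{definition}[Claim]\label{def:claim}
A \emph{claim} on $T\in\calP$ is a pair $(S,o)$, consisting of a group and a point, such that
\begin{itemize}
\item[(C1)] the members other than $T$ that conflict with $S$ have total weight at most $w(S)/50$;
\item[(C2)] $w(S)\ge w(T)/1.9$ and $r_S\ge0.999\,r_T$;
\item[(C3)] $\norm{z_i-o}\le1.004\,r_T$ for all $i\in S$, and $\norm{o-c_T}\ge1.996\,r_T$.
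\end{itemize}
Its \emph{direction} is the unit vector $(o-c_T)/\norm{o-c_T}$.
\end{definition}

Informally, $S$ has about the same radius as $T$, lies in a ball that at most barely overlaps the ball of $T$, and is kept out of the packing by $T$ alone. Algorithm~\ref{alg:main} states the rule.

\begin{algorithm}[ht]
\caption{Pack-and-Shift}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Locations $z_1,\dots,z_n\in\R^m$, threshold $t$, and parameters $p,\delta$ from~\eqref{eq:parameters}.
\ENSURE A set $X$ of centers.
\STATE Let $\calP$ be a packing maximizing $\sum_{T\in\calP}r_T^{-p}$.
\FOR{$T\in\calP$}
\IF{there is a claim on $T$}
\STATE Let $u_T$ be the direction of an arbitrary claim on $T$.
\ELSE
\STATE $u_T\leftarrow0$.
\ENDIF
\STATE $x_T\leftarrow c_T+\delta\,r_T\,u_T$.
\ENDFOR
\STATE Return $X=\{x_T:T\in\calP\}$.
\end{algorithmic}
\end{algorithm}

\subsection{Claims and Blocking Groups}

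The first lemma shows that a single shift moves towards every claim on a member.

\begin{lemma}\label{lem:directions}
The directions $e,e'$ of any two claims on the same member $T$ satisfy $\langle e,e'\rangle\ge0.49$.
\end{lemma}

\begin{proof}
Let the claims be $(S,o)$ and $(S',o')$. Suppose that $S$ and $S'$ do not conflict. Remove from $\calP$ the member $T$ and all members conflicting with $S$ or $S'$, and insert $S$ and $S'$. The result is a packing. By (C1) and (C2), the total weight increases by at least
\[
0.98\bigl(w(S)+w(S')\bigr)-w(T)\ge\Bigl(\frac{1.96}{1.9}-1\Bigr)w(T)>0,
\]
contradicting the choice of $\calP$. Hence $S$ and $S'$ conflict.

Translate and scale so that $c_T=0$ and $r_T=1$. If $S$ and $S'$ share an agent, then $\norm{o-o'}\le2.008$ by (C3). Otherwise, $\norm{c_S-c_{S'}}<1.5\cdot1.004$. By~\eqref{eq:ball}, (C2) and (C3), both $\norm{c_S-o}$ and $\norm{c_{S'}-o'}$ are at most $\sqrt{1.004^2-0.999^2}<0.11$, so again $\norm{o-o'}\le2.008$.

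The nearest-point projection onto the ball of radius $1.996$ about the origin does not increase distances, and it maps $o,o'$ to $1.996\,e$ and $1.996\,e'$. Thus $\norm{e-e'}\le2.008/1.996<1.007$, and $\langle e,e'\rangle=1-\norm{e-e'}^2/2\ge0.49$.
\end{proof}

Consequently, the shift helps every agent that a member shares with a claiming group.

\begin{lemma}\label{lem:shift}
If $(S,o)$ is a claim on $T$ and $i\in S\cap T$, then $\norm{z_i-x_T}\le\exp(-0.35\delta)\,r_T$.
\end{lemma}

\begin{proof}
Again let $c_T=0$ and $r_T=1$, and let $e$ be the direction of $(S,o)$. By (C3),
\[
\langle z_i,e\rangle\ge\norm{o}-\norm{z_i-o}\ge0.992.
\]
Since $\norm{z_i}\le1$, this gives $\norm{z_i-e}^2\le2-2\cdot0.992=0.016$, and so $\norm{z_i-e}<0.13$. By Lemma~\ref{lem:directions}, $\langle z_i,u_T\rangle\ge\langle e,u_T\rangle-0.13\ge0.36$. Therefore
\[
\norm{z_i-x_T}^2\le1-0.72\delta+\delta^2\le1-0.7\delta\le\exp(-0.7\delta).\qedhere
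\]
\end{proof}

We next record what blocking implies geometrically. For points $q$ and $x$, define
\begin{equation}\label{eq:apollonius}
o(x)=\frac{\rho^2q-x}{\rho^2-1},\qquad A(x)=\frac{\norm{x-o(x)}}{\rho}=\frac{\rho\norm{x-q}}{\rho^2-1}.
\end{equation}
These are the center and radius of the Apollonius ball, which consists of the points that are more than $\rho$ times closer to $q$ than to $x$.

\begin{lemma}\label{lem:apollonius}
Suppose that $S$ $\rho$-blocks $X$ via $q$. For all $x\in X$ and $i\in S$,
\begin{itemize}
\item[(i)] $\norm{z_i-o(x)}<A(x)$ and $r_S^2+\norm{c_S-o(x)}^2<A(x)^2$;
\item[(ii)] $r_S<A(x)<\norm{z_i-x}/(1-\eps)$;
\item[(iii)] $\norm{c_S-x}>1.7\,r_S$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $o=o(x)$ and $A=A(x)$. Expanding both sides shows that, for every point $z$,
\[
\rho^2\norm{z-q}^2-\norm{z-x}^2=(\rho^2-1)\bigl(\norm{z-o}^2-A^2\bigr).
\]
The left-hand side is negative at each $z_i$ with $i\in S$. Together with~\eqref{eq:ball}, this proves (i), and in particular $r_S<A$. Next,
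\[
\norm{z_i-x}\ge\norm{x-o}-\norm{z_i-o}>(\rho-1)A,
\]
which proves (ii). Finally, let $h=\norm{c_S-o}$. By (i) and the Cauchy--Schwarz inequality,
\[
\norm{c_S-x}\ge\rho A-h>\rho\sqrt{r_S^2+h^2}-h\ge\sqrt{\rho^2-1}\;r_S>1.7\,r_S.\qedhere
\]
\end{proof}

\subsection{Fairness Analysis}

It remains to show that any blocking group would give rise to a claim, and so would already have been answered by the shift.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the output of Pack-and-Shift. The members are disjoint, so $|X|\le|\calP|\le\lfloor n/t\rfloor$. Suppose, for a contradiction, that a group $S$ $\rho$-blocks $X$ via $q$, and write $r=r_S$. Call a member $T$ that conflicts with $S$ \emph{large} if $r_T>1.02\,r$, and \emph{small} otherwise.

\medskip\noindent
\textbf{Step 1: every small member shares an agent with $S$, and at most $t+1$ members conflict with $S$.}
If $T\in\calP$ and $r_T\le2r$, then Lemma~\ref{lem:apollonius}(iii) gives
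\[
\norm{c_S-c_T}\ge\norm{c_S-x_T}-\delta r_T>(1.7-2\delta)r>1.5\,r.
\]
Such a member can conflict with $S$ only by sharing an agent. A conflicting member that is disjoint from $S$ therefore has $r_T>2r$ and $\norm{c_S-c_T}<1.5\,r$. Two members of this kind would have centers less than $3r$ apart and would conflict with each other, so there is at most one. At most $t$ members intersect $S$.

\medskip\noindent
\textbf{Step 2: the large members have total weight at most $w(S)/50$.}
Each large member has weight less than $1.02^{-p}w(S)$, and there are at most $\min\{\lfloor n/t\rfloor,t+1\}$ of them.

For a bound in terms of the dimension, fix an integer $j\ge0$, let $R=1.02\cdot2^jr$, and consider the large members with $R<r_T\le2R$. Under either kind of conflict, their centers lie within distance $r+r_T\le3R$ of $c_S$. Their centers are also at least $1.5R$ apart. The open balls of radius $0.75R$ around these centers are thus disjoint and lie in a ball of radius $3.75R$, so there are at most $5^m$ of them. Summing over $j$, the large members have total weight at most
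\[
\sum_{j\ge0}5^m(1.02\cdot2^j)^{-p}\,w(S)\le2\cdot5^m\cdot1.02^{-p}\,w(S).
\]
The best of these bounds is at most $M\cdot1.02^{-p}w(S)$, which is at most $w(S)/50$ by~\eqref{eq:numbers}.

\medskip\noindent
\textbf{Step 3: there is at most one small member.}
Let $T$ be small, and take $i\in S\cap T$. Then $\norm{z_i-x_T}\le(1+\delta)r_T$, so Lemma~\ref{lem:apollonius}(ii) gives
\begin{equation}\label{eq:sandwich}
r<A(x_T)<\frac{1+\delta}{1-\eps}\,r_T<1.004\,r_T.
\end{equation}
Hence $A(x_T)<1.0241\,r$, and Lemma~\ref{lem:apollonius}(i) yields $\norm{c_S-o(x_T)}<\sqrt{1.0241^2-1}\;r<0.225\,r$.

Suppose that $T'\ne T$ is also small. The same estimates hold for $T'$. Both Apollonius balls are defined by the same point $q$, so~\eqref{eq:apollonius} gives
\[
\norm{x_T-x_{T'}}=(\rho^2-1)\norm{o(x_T)-o(x_{T'})}<3\cdot0.45\,r=1.35\,r.
\]
On the other hand, $T$ and $T'$ do not conflict, and both have radius greater than $r/1.004$ by~\eqref{eq:sandwich}. Thus
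\[
\norm{x_T-x_{T'}}\ge\norm{c_T-c_{T'}}-\delta(r_T+r_{T'})\ge\Bigl(\frac{1.5}{1.004}-2.04\,\delta\Bigr)r>1.48\,r,
\]
a contradiction.

\medskip\noindent
\textbf{Step 4: there is a small member $T$, and $(S,o(x_T))$ is a claim on it.}
The members conflicting with $S$ have total weight at least $w(S)$, since otherwise replacing them by $S$ would improve $\calP$. By Steps 2 and 3, there is exactly one small member $T$, and $w(T)\ge0.98\,w(S)$. Since $1/p=2\delta$, this means that
\begin{equation}\label{eq:radius}
r_T\le0.98^{-1/p}\,r\le\exp(0.041\delta)\,r.
\end{equation}
In particular, $r\ge0.9998\,r_T$.

Condition (C1) follows from Steps 2 and 3. For (C2), it remains to note that~\eqref{eq:sandwich} gives
\[
\frac{w(T)}{w(S)}=\Bigl(\frac r{r_T}\Bigr)^p\le\exp\Bigl(p\delta+\frac{p\eps}{1-\eps}\Bigr)\le\exp(0.626)<1.9.
\]
For (C3), every agent of $S$ lies within $A(x_T)<1.004\,r_T$ of $o(x_T)$, by Lemma~\ref{lem:apollonius}(i) and~\eqref{eq:sandwich}. Moreover,
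\[
\norm{o(x_T)-c_T}\ge\rho A(x_T)-\delta r_T\ge(1.9993\cdot0.9998-0.0026)\,r_T>1.996\,r_T.
\]

\medskip\noindent
\textbf{Step 5: the contradiction.}
Take $i\in S\cap T$, which exists by Step 1. Applying Lemma~\ref{lem:apollonius}(ii), Lemma~\ref{lem:shift} and~\eqref{eq:radius} in turn,
\[
(1-\eps)\,r<\norm{z_i-x_T}\le\exp(-0.35\delta)\,r_T\le\exp(-0.3\delta)\,r.
\]
However, $\exp(-0.3\delta)\le1-0.3\delta+0.045\delta^2<1-\delta/4=1-\eps$. This contradiction completes the proof.
\end{proof}

Taking $t=\lceil n/k\rceil$ or $t=\lfloor n/(k+1)\rfloor+1\le\lceil n/k\rceil$ gives the guarantee announced in the introduction.

\begin{corollary}\label{cor:pf}
Every Euclidean instance in $\R^m$ has a $\rho$-PF solution, also under the Droop quota, where $\rho=2-1/(408\ln(50M))$ and $M=\min\{2\cdot5^m,k,\lceil n/k\rceil+1\}$. In particular, a $1.9997$-PF solution always exists in the plane.
\end{corollary}

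\section{Consequences for Transit Stop Placement}

Given a TrSP instance with null transit costs, regard the $2n$ endpoints as the agents of a clustering instance with the same candidates and the same $k$. \citet[Theorem~1]{AGGV26} prove that every $\rho$-PF solution of this instance is in the $(2,\rho)$-core of the TrSP instance. Their proof involves only the stops of the solution and of one deviation, so it applies to infinite candidate sets. We obtain the following.

\begin{corollary}\label{cor:core}
Every TrSP instance with Euclidean walking costs, null transit costs and candidate set $\R^m$ has a solution in the $(2,\rho)$-core, where $\rho=2-1/(408\ln(50M))$ and $M=\min\{2\cdot5^m,k\}$.
\end{corollary}

For general metric spaces, \citet{AGGV26} give a reduction from PF to JR that loses a factor of $2$. With arbitrary transit costs, the loss can be avoided, and the converse holds as well. The converse treats \emph{pairs} of stops as centers, so it is not subject to their lower bound of $3$ for algorithms that cluster the endpoints.

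\begin{proposition}\label{prop:equiv}
Fix $\rho\ge1$, and consider finite candidate sets. Every TrSP instance with arbitrary transit costs has a $\rho$-JR solution if and only if every clustering instance has a $\rho$-PF solution.
\end{proposition}

\begin{proof}
Suppose first that $\rho$-JR solutions always exist. Take a clustering instance with budget $k$, and choose $H$ greater than $\rho$ times every distance in it. Add a point $b$ at walking distance $H$ from all original points, and let each agent travel from her location to $b$. The candidate stops are the original candidates and, for each original candidate $c$, a partner $\bar c$ at walking distance $0$ from $b$. The transit cost between $c$ and $\bar c$ is $0$, and between any other two distinct points it is $H$. The budget is $2k$, so JR applies to sets of at least $n/k$ agents.

Let $Y$ satisfy $\rho$-JR and let $X=\{c:c,\bar c\in Y\}$. Then $|X|\le k$, $c_i(Y)=\min\{H,d(i,X)\}$, and $c_i(\{c,\bar c\})=d(i,c)$. A group that $\rho$-blocks $X$ via $c$ would therefore violate $\rho$-JR via $\{c,\bar c\}$. Hence $X$ satisfies $\rho$-PF.

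Conversely, suppose that $\rho$-PF solutions always exist, and take a TrSP instance. We may assume that there are at least two candidate stops. For a pair $T=\{\tau,\tau'\}$, let $\ell_i(T)$ be the cost to agent $i$ of a trip that rides between $\tau$ and $\tau'$, in the better orientation. Then $c_i(T)=\min\{d(a_i,b_i),\ell_i(T)\}$. For all agents $i,j$ and pairs $T,T'$, we have
\begin{equation}\label{eq:fourpoint}
\ell_i(T')\le\ell_i(T)+\ell_j(T)+\ell_j(T').
\end{equation}
To see this, name the endpoints so that $a_i$ and $a_j$ use the same stop of $T$. Then $d(a_i,a_j)+d(b_i,b_j)\le\ell_i(T)+\ell_j(T)$, and $i$ can follow the route of $j$ through $T'$.

Form the complete bipartite graph between agents and pairs, with edge lengths $\ell_i(T)$. By repeated use of~\eqref{eq:fourpoint}, every edge is a shortest path. Consider the clustering instance consisting of two copies of this shortest-path space, with the pairs as candidates and with budget $k$. Place the copies at a distance larger than all distances within a copy and all values $d(a_i,b_i)$. The threshold is $\lceil2n/k\rceil$. In a $\rho$-PF solution $X$, one copy contains at most $k/2$ selected pairs. Let $Y$ be their union. Then $|Y|\le k$, and $c_i(Y)$ is at most the distance from agent $i$ in that copy to $X$.

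If $\rho\cdot c_i(T)<c_i(Y)$, then $c_i(T)<d(a_i,b_i)$, and so $c_i(T)=\ell_i(T)$. A violation of $\rho$-JR would thus give a group that $\rho$-blocks $X$. Hence $Y$ satisfies $\rho$-JR.
\end{proof}

\citet{CDO26a} give a clustering instance that has no $\rho$-PF solution for any $\rho<2.1508$. Proposition~\ref{prop:equiv} transfers this bound.

\begin{corollary}
For every $1\le\rho<2.1508$, there is a TrSP instance with arbitrary transit costs in which no solution satisfies $\rho$-JR.
\end{corollary}

\section{Conclusion}

We have shown that, in every fixed dimension $m\ge2$, the optimal PF factor with freely placed centers lies strictly between the previously known bounds of $2/\sqrt3$ and $2$. The upper bound rests on a dichotomy: the nearly tight complaints against a center either point the same way and are answered by a shift, or they yield a better packing.

The remaining gap is wide, even in the plane. A first question is whether a single constant below $2$ works in all dimensions. Our proof uses the dimension only in Step 2, to bound the number of larger members that conflict with one group. A second question is whether the guarantee can be achieved in polynomial time; the analysis only needs the packing to be optimal with respect to inserting one or two groups. Finally, Proposition~\ref{prop:equiv} shows that the $(1+\sqrt2)$-JR guarantee of \citet{AGGV26} can be improved for arbitrary transit costs exactly when the same factor can be improved for clustering in general metric spaces. That question remains open.

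\end{document}
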